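\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\C{{\mathbb C}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\aid}{\mathfrak{a}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Taming forms and SKT metrics on nilmanifolds]{Taming forms and SKT metrics on nilmanifolds: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C55, 53C30, 53D05, 22E25}

\begin{abstract}
Let $M$ be a nilmanifold, other than a torus, with an invariant complex structure $J$. It is known from the work of Enrietti, Fino and Vezzoni, completed by Arroyo and Nicolini, that no symplectic form tames $J$, and that $M$ is $2$-step if it carries an SKT metric. We give short and self-contained proofs of both theorems. The first takes a few lines and involves no metric. The second uses the SKT equation in a single lemma, on abelian ideals. In both, the main step is to apply an inner derivation to a bracket of the form $[X,JX]$.
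\end{abstract}

\maketitle

\section{Introduction}

A symplectic form $\Omega$ on a complex manifold $(M,J)$ \emph{tames} $J$ if
$$
\Omega(X,JX)>0
$$
whenever $X$ is a non-zero tangent vector. Streets and Tian \cite{ST} asked whether a compact complex manifold with such a form must be K\"ahler, and this is the case for surfaces \cite{LZ,ST}. The $(1,1)$-part $\omega$ of a taming form is the fundamental form of a Hermitian metric, and it satisfies
$$
\partial\ov\partial\omega=0\,.
$$
Hermitian metrics with this property are called SKT, or \emph{pluriclosed}.

Nilmanifolds are a natural test for the question, because the only K\"ahler ones are the tori \cite{BG,Has}. Here a \emph{nilmanifold} is a compact quotient $M=\Gamma\backslash G$ of a simply-connected nilpotent Lie group by a discrete subgroup. A complex structure on $M$ is \emph{invariant} if it comes from a left-invariant one on $G$. The purpose of this paper is to give simple proofs of the following two results, stated by Enrietti, Fino and Vezzoni as Theorems 1.3 and 1.2 of \cite{EFV}. Neither the symplectic form nor the metric is assumed to be invariant.

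\begin{theorem}\label{tamed}
An invariant complex structure on a nilmanifold which is not a torus is not tamed by any symplectic form.
\end{theorem}

\begin{theorem}\label{skt}
Let $J$ be an invariant complex structure on a nilmanifold $M=\Gamma\backslash G$ which is not a torus. If $(M,J)$ has an {\rm SKT} metric, then the Lie algebra $\g$ of $G$ is $2$-step nilpotent, its center is $J$-invariant, and $M$ is a principal holomorphic torus bundle over a complex torus.
\end{theorem}

In real dimension $6$, Theorem \ref{skt} follows from the classification in \cite{FPS}. The general argument in \cite{EFV} has a gap (see \cite{FV}). The statement was then established for abelian complex structures in \cite{FTV}, and in full by Arroyo and Nicolini \cite{AN}, whose proof is the closest to ours. They argue by induction, using a $J$-invariant ideal of codimension $2$, and need three separate computations with the torsion of the Bismut connection:
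\begin{enumerate}
\item the center is $J$-invariant (this is quoted from \cite{EFV});
\item in the $2$-step case, $[Y,JY]=0$ only if $Y$ is central;
\item $\g$ acts trivially on the center of the ideal.
\end{enumerate}
They conclude by studying the common kernel of two commuting derivations of the ideal modulo its center.

Theorem \ref{tamed} survives the gap, since it can be deduced from (1) by passing to the SKT metric $\Omega^{1,1}$. Fino and Kasuya \cite{FK} extended it to completely solvable groups by symplectic reduction. It also follows from \cite{BG,Has} and a recent theorem of Cao and Chen \cite{CC}, who build on \cite{Kwong} and obtain a K\"ahler metric on any unimodular Lie algebra with a taming form by maximizing a volume functional.

Our proof of Theorem \ref{tamed} uses only the equation $d\Omega=0$ and the Leibniz rule. It keeps two ideas from \cite[Section 3]{EFV}: the operator $\ad_{JX}$ with $X$ central, and the choice of a vector as deep as possible in the descending central series. It needs no metric, connection or induction on the dimension.

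For Theorem \ref{skt} we take from \cite{AN} the idea of induction through a $J$-invariant ideal, and the idea of using properties (2) and (3). There are two simplifications. First, a single lemma on abelian ideals (Lemma \ref{abelian}) replaces the three computations. Second, we use the ideal $[\g,\g]+J[\g,\g]$ and a derivation $A$ coming from \emph{inside} it. The study of common kernels is then replaced by the identity
$$
0=A^2[X,JX]=2[AX,JAX]\,.
$$

In Section 2 we pass from $M$ to $\g$. Section 3 contains the two proofs, which are independent of each other. Apart from a standard fact on lattices, needed only for the torus bundle, everything we use is proved below.

\section{Link with invariant forms}

Let $\g$ be a real nilpotent Lie algebra. We write $\xi$ for its center and
$$
\g^0=\g\,,\qquad \g^{k+1}=[\g,\g^k]
$$
for its descending central series. A complex structure on $\g$ is an endomorphism $J$ such that $J^2=-{\rm Id}$ and
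\begin{equation}\label{N}
[JX,JY]-J[JX,Y]=[X,Y]+J[X,JY]
\end{equation}
for all $X,Y\in\g$. Equivalently, the $(\pm i)$-eigenspaces $\g^{1,0}$ and $\g^{0,1}$ of $J$ are subalgebras of $\g_\C$. The differential of a $k$-form on $\g$ is
\begin{equation}\label{d}
d\alpha(X_0,\dots,X_k)=\sum_{i<j}(-1)^{i+j}\alpha([X_i,X_j],X_0,\dots,\widehat{X_i},\dots,\widehat{X_j},\dots,X_k)\,.
\end{equation}
We say that $(\g,J)$ is SKT if it has a real $(1,1)$-form $\omega$ with $\partial\ov\partial\omega=0$ and $\omega(X,JX)>0$ for $X\neq0$. In this case $-i\,\omega(Z,\ov Z)>0$ for every non-zero $Z\in\g^{1,0}$. A $J$-invariant subalgebra of an SKT Lie algebra is SKT, because restriction of forms commutes with $d$ and preserves types.

The next lemma is the usual symmetrization \cite{Belgun,FG,Ugarte}.

\begin{lemma}\label{average}
Let $M=\Gamma\backslash G$ be a nilmanifold with an invariant complex structure $J$. If a symplectic form on $M$ tames $J$, then so does a closed $2$-form on $\g$. If $(M,J)$ has an {\rm SKT} metric, then $(\g,J)$ is {\rm SKT}.
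\end{lemma}

\begin{proof}
Regard the elements of $\g$ as vector fields on $M$, and let $\mu$ be an invariant volume form. For a $k$-form $\alpha$ on $M$, define a $k$-form on $\g$ by
$$
\tilde\alpha(X_1,\dots,X_k)=\int_M\alpha(X_1,\dots,X_k)\,\mu\,.
$$
For $X\in\g$ we have $\mathcal L_X\mu=-({\rm tr}\ad_X)\,\mu=0$, so $\int_M(Xf)\,\mu=0$ for every smooth function $f$. In the usual formula for $d\alpha$, the terms containing derivatives therefore integrate to zero, and $\widetilde{d\alpha}=d\tilde\alpha$. Since $J$ is invariant, the map $\alpha\mapsto\tilde\alpha$ preserves types, and hence it commutes with $\partial$ and $\ov\partial$. It also preserves the inequality $\alpha(X,JX)>0$.
\end{proof}

\section{Main results}

We begin with taming forms.

\begin{proof}[Proof of Theorem $\ref{tamed}$]
By Lemma \ref{average}, it suffices to rule out a closed $2$-form $\Omega$ on $\g$ which tames $J$. Since $\g$ is nilpotent and not abelian, there is a non-zero $X\in\xi\cap\g^1$. The derivation $A=\ad_{JX}$ commutes with $J$ by \eqref{N}, and $d\Omega(JX,Y,Z)=0$ reads
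\begin{equation}\label{closed}
\Omega(JX,[Y,Z])=\Omega(AY,Z)+\Omega(Y,AZ)\,,\qquad Y,Z\in\g\,.
\end{equation}
As $X\in\g^1$ and $\Omega(JX,X)\neq0$, this shows that $A\neq0$.

Let $k$ be the largest integer with $A\g^k\neq0$, and choose $Y\in\g^k$ with $V=AY\neq0$. Both $V$ and $[Y,JY]$ lie in $\g^{k+1}$, so $AV=AJV=0$ and
$$
0=A[Y,JY]=[V,JY]+[Y,JV]\,.
$$
Applying $\Omega(JX,\cdot)$ and using \eqref{closed} on each bracket, we get $0=2\,\Omega(V,JV)$. This contradicts the taming condition.
\end{proof}

We now turn to SKT metrics. From here on we write
$$
\n=\g^1+J\g^1\,.
$$
This subspace is $J$-invariant, and it is an ideal because it contains $\g^1$. The following fact is due to Salamon \cite{Salamon}.

\begin{lemma}\label{proper}
If $\g\neq0$ is a nilpotent Lie algebra with a complex structure, then $\n\neq\g$.
\end{lemma}

\begin{proof}
Since $JX-iX\in\g^{0,1}$ for all $X$, we have $\n_\C\subseteq\g^{0,1}+\g^1_\C$. So if $\n=\g$, the equality $\g_\C=\g^{0,1}+\g^k_\C$ holds for $k=1$. Whenever it holds for some $k\geq1$, taking brackets gives $\g^1_\C\subseteq\g^{0,1}+\g^{k+1}_\C$, so it holds for $k+1$. For large $k$ we obtain $\g_\C=\g^{0,1}$, which is absurd.
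\end{proof}

The next lemma contains our only computation with the SKT equation.

\begin{lemma}\label{abelian}
Let $(\g,J)$ be a nilpotent {\rm SKT} Lie algebra, and let $\aid$ be a $J$-invariant abelian ideal with $[\n,\aid]=0$. Then $\aid\subseteq\xi$.
\end{lemma}

\begin{proof}
Fix $X\in\g^{1,0}$. For $Z\in\aid^{1,0}$, define $P,Q,R\in\aid^{1,0}$ by
$$
[X,Z]=P\,,\qquad [\ov X,Z]=Q+\ov R\,,
$$
so that $[X,\ov Z]=\ov Q+R$. We must show that $P=Q=R=0$.

The map $T\colon Z\mapsto Q$ is nilpotent, being induced by $\ad_{\ov X}$ on $\aid_\C/\aid^{0,1}$. We argue by induction on the least $m$ with $T^mZ=0$, the case $m=0$ being trivial. The inductive hypothesis applies to $Q=TZ$ and gives
\begin{equation}\label{XQ}
[X,Q]=0\,.
\end{equation}

The $(2,1)$-form $\partial\omega$ is closed. Expand $d(\partial\omega)(X,\ov X,Z,\ov Z)$ by \eqref{d}. Three of the six terms vanish: the one with $[Z,\ov Z]$ because $\aid$ is abelian, the one with $[X,Z]$ for reasons of type, and the one with $[X,\ov X]$ because $[X,\ov X]^{1,0}\in\n_\C$, $Z$ and $\ov Z$ commute pairwise. The other three give
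\begin{equation}\label{three}
d\omega(X,Z,\ov P)+d\omega(X,Q,\ov Z)+d\omega(\ov X,R,Z)=0\,.
\end{equation}
When $U$ and $V$ commute, $-d\omega(W,U,V)=\omega([W,U],V)+\omega(U,[W,V])$. Since $\omega$ has type $(1,1)$, this and \eqref{XQ} yield
\begin{align*}
-d\omega(X,Z,\ov P)&=\omega(P,\ov P)+\omega(Z,[X,\ov P])\,,\\
-d\omega(X,Q,\ov Z)&=\omega(Q,\ov Q)\,,\\
-d\omega(\ov X,R,Z)&=\omega(R,\ov R)+\omega([\ov X,R],Z)\,.
\end{align*}
Moreover $[[X,\ov X],\ov Z]=0$, so the Jacobi identity and the conjugate of \eqref{XQ} give
$$
[X,\ov P]=[X,[\ov X,\ov Z]]=[\ov X,[X,\ov Z]]=[\ov X,R]\,.
$$
The two terms containing brackets therefore cancel, and \eqref{three} becomes
$$
\omega(P,\ov P)+\omega(Q,\ov Q)+\omega(R,\ov R)=0\,.
$$
By positivity, $P=Q=R=0$.
\end{proof}

\begin{prop}\label{twostep}
Let $(\g,J)$ be a nilpotent {\rm SKT} Lie algebra. Then
$$
\g^1\subseteq\xi\qquad\text{and}\qquad \xi=\{Y\in\g\mid [Y,JY]=0\}\,.
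$$
In particular, $\xi$ is $J$-invariant.
\end{prop}

\begin{proof}
We use induction on $\dim\g$, starting from $\g=0$. By Lemma \ref{proper}, the statement holds for the SKT Lie algebra $\n$. Thus its center $\z$ satisfies
\begin{equation}\label{ind}
[\n,\n]\subseteq\z\,,\qquad \z=\{Y\in\n\mid[Y,JY]=0\}\,,\qquad J\z=\z\,.
\end{equation}
Being the center of an ideal, $\z$ is an ideal of $\g$. Hence $\z\subseteq\xi$ by Lemma \ref{abelian}.

We claim that $\g^1\subseteq\z$. Since $\g^k=0$ for large $k$, it is enough to show that, for $k\geq1$, the inclusion $\g^{k+1}\subseteq\z$ implies $\g^k\subseteq\z$. Let $Y\in\g^k$ and $A=\ad_{JY}$. As $JY\in\n$, we have
$$
A\g\subseteq\n\,,\qquad A\n\subseteq\z\,,\qquad A\z=0\,.
$$
For every $X\in\g$, equation \eqref{N} gives
$$
AJX-JAX=[Y,X]+J[Y,JX]\in\g^{k+1}+J\g^{k+1}\subseteq\z\,.
$$
So $A^2X$, $A^2JX$ and $AJX-JAX$ are central in $\g$, while $A^2$ vanishes on $\g^1$. By the Leibniz rule,
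$$
0=A^2[X,JX]=[A^2X,JX]+2[AX,AJX]+[X,A^2JX]=2[AX,JAX]\,.
$$
Now \eqref{ind} shows that $AX\in\z$. Thus the derivation $A$ takes values in the center of $\g$, and so it vanishes on $\g^1$. In particular $[JY,Y]=AY=0$, and $Y\in\z$ by \eqref{ind}. This proves the claim.

It follows that $\n=\g^1+J\g^1\subseteq\z\subseteq\xi$. Finally, if $Y\in\g$ and $[Y,JY]=0$, then $\n+{\rm span}\langle Y,JY\rangle$ is a $J$-invariant abelian ideal containing $\n$. By Lemma \ref{abelian}, $Y\in\xi$. The opposite inclusion is trivial.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{skt}$]
By Lemma \ref{average} and Proposition \ref{twostep}, we have $\g^1\subseteq\xi=J\xi$. Since $M$ is not a torus, $\g$ is not abelian, so it is $2$-step nilpotent.

The center $Z(G)=\exp\xi$ and the quotient $G/Z(G)\cong\g/\xi$ are then complex vector spaces. The projection $\pi\colon G\to G/Z(G)$ is holomorphic, being a homomorphism whose differential at the identity is complex linear. We use the following standard fact: if $\Gamma$ is a lattice in a simply-connected nilpotent Lie group $G$, then $\Gamma\cap Z(G)$ and $\pi(\Gamma)$ are lattices in $Z(G)$ and $G/Z(G)$, respectively \cite[Chapters I and II]{Rag}. Hence
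$$
F=Z(G)/(\Gamma\cap Z(G))\,,\qquad B=(G/Z(G))/\pi(\Gamma)
$$
are complex tori, and $\pi$ induces a holomorphic submersion $M\to B$.

The action $(z,x)\mapsto zx=xz$ of $Z(G)$ on $G$ is holomorphic, since in each variable it is given by a left translation. It descends to a free holomorphic action of $F$ on $M$ whose orbits are the fibers of $M\to B$. Local holomorphic sections of this submersion therefore trivialize it as a principal holomorphic $F$-bundle.
\end{proof}

\end{document}
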